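\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\wt}{\widetilde}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Stability and instability in 3D GP]{Stability and instability of traveling waves in the 3D Gross--Pitaevskii equation without nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least action traveling waves (ground states) of the Gross--Pitaevskii equation in $\R^3$, which exist at every speed $0<c<\sqrt2$. According to the Jones--Putterman--Roberts conjecture, such waves are stable where the momentum decreases with the speed and unstable where it increases. This criterion was known under a nondegeneracy hypothesis on the linearized operator. We prove it without that hypothesis.

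Outside a discrete set of speeds, we show that every ground state lies on an analytic branch of ground states and that its momentum $p(c)$ depends only on the speed. If $p'(c)<0$, the set of ground states is orbitally stable. If $p'(c)>0$, every ground state is orbitally unstable. The instability is obtained from a truncated virial-type functional and uses no coercivity of the linearized operator.

As a consequence, there are stable waves above the line $E=\sqrt2\,P$, where no wave minimizes the energy at fixed momentum. We also show that $p$ is strictly increasing near the speed of sound.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the Gross--Pitaevskii (GP) equation
\begin{equation}\label{GP}
i\partial_t\psi+\Delta\psi+(1-|\psi|^2)\psi=0,\qquad x=(x_1,x_\perp)\in\R\times\R^2,\quad t\in\R,
\end{equation}
where $\psi$ is complex-valued and tends to $1$ at spatial infinity. It models Bose--Einstein condensates and superfluids. In these units the speed of sound is $\sqrt2$. The energy space and its distance are
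\begin{gather*}
\E=\{\psi:\ \psi-1\in L^6,\ \nabla\psi\in L^2,\ 1-|\psi|^2\in L^2\},\\
\dist(\psi,\wt\psi)=\|\nabla(\psi-\wt\psi)\|_{2}+\big\||\psi|^2-|\wt\psi|^2\big\|_{2}.
\end{gather*}
Solutions conserve the energy
\begin{equation*}
E(\psi)=\frac12\int|\nabla\psi|^2+\frac14\int(1-|\psi|^2)^2
\end{equation*}
and the components of the momentum
\begin{equation}\label{mom}
P_j(\psi)=\int\Big(\re\psi-1+\frac12(\im\psi)^2\Big)\partial_j\im\psi,\qquad j=1,2,3 .
\end{equation}
Formula \eqref{mom} is the continuous extension to $\E$ of the usual momentum $\frac12\langle -i\partial_j\psi,\psi-1\rangle$ on $1+H^1$. We write $P=P_1$. For every $\psi_0\in\E$ there is a unique global solution $\psi\in C(\R;\E)$, by G\'erard \cite{Ge}; for the conservation of momentum in $\E$, see \cite{CM2}.

A traveling wave is a solution $\psi=u(x_1-ct,x_\perp)$. Its profile solves
\begin{equation}\label{TW}
-ic\,\partial_1u+\Delta u+(1-|u|^2)u=0,
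\end{equation}
that is, $u$ is a critical point of the action $S_c=E-cP$. For $0<c<\sqrt2$, let $d(c)$ be the least action of a nonconstant solution of \eqref{TW} in $\E$. The solutions with action $d(c)$ are the \emph{ground states}, and we denote their set by $\G_c$.

Jones and Roberts \cite{JR} computed traveling waves numerically and found two branches in the $(P,E)$ plane. On the lower branch $P$ decreases with $c$, and on the upper branch it increases. Jones, Putterman and Roberts \cite{JPR} conjectured that the lower branch is stable and the upper branch is unstable; see also Berloff and Roberts \cite{BR}. We recall the following rigorous results.

\smallskip
$\blacklozenge$ Existence:
\begin{itemize}
\item Mari\c s \cite{M} proved that $\G_c\ne\emptyset$ for every $c\in(0,\sqrt2)$. He noted that it is not clear whether the waves on the upper branch form a continuum. (For the planar problem, see the recent work \cite{GLQW}.)
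\item Chiron and Mari\c s \cite{CM1} showed that ground states converge, after rescaling, to KP-I ground states as $c\to\sqrt2$. They also showed that $d$ is decreasing and left continuous, with $d'=-P$ wherever $d'$ exists.
\end{itemize}

$\blacklozenge$ Stability:
\begin{itemize}
\item Minimizers of $E$ at fixed $P$ exist for large momenta \cite{BGS} and form orbitally stable sets \cite{CM2}. They satisfy $E\le\sqrt2P$. The stability problem for the upper branch is listed as open in \cite{M,CM2}.
\item Lin, Wang and Zeng \cite{LWZ} proved the conjectured criterion for ground states under a \emph{nondegeneracy} hypothesis: the kernel of the linearized operator (possibly restricted to cylindrically symmetric functions) is generated by translations. This is the result closest to ours. The hypothesis is not known to hold throughout the subsonic range. For invariant manifolds see \cite{JLZ}, and for a linear theory that allows a larger kernel see \cite{LZ}.
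\end{itemize}

In this work we remove the nondegeneracy hypothesis. We begin with the definitions.

\begin{definition}
A set $\mathcal K\subset\E$ is \emph{orbitally stable} if for every $\omega>0$ there is $\delta>0$ such that $\dist(\psi(0),\mathcal K)<\delta$ implies $\dist(\psi(t),\mathcal K)<\omega$ for all $t\in\R$.
\end{definition}

\begin{definition}
A traveling wave $u$ is \emph{orbitally unstable} if the set $\{u(\cdot+z):z\in\R^3\}$ is not orbitally stable.
\end{definition}

Without nondegeneracy there is no obvious branch along which to differentiate the momentum. Our first result supplies one. Analytic curves in $\E$ are understood in the chart of Lemma \ref{chart}.

\begin{theorem}\label{T1}
The function $d$ is continuous on $(0,\sqrt2)$. There is a set $\Sigma\subset(0,\sqrt2)$, with no accumulation point in $(0,\sqrt2)$, such that the following holds on each component $I$ of $(0,\sqrt2)\setminus\Sigma$.
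\begin{itemize}
\item[(a)] Every $u\in\G_c$ with $c\in I$ lies on an analytic curve $I\ni s\mapsto u_s\in\G_s$.
\item[(b)] $d$ is analytic on $I$, and $P(u)=p(c):=-d'(c)$ for all $c\in I$ and $u\in\G_c$.
\item[(c)] On $I$, the derivative $p'$ is positive, negative, or identically zero.
\end{itemize}
At each $c\in\Sigma$ the function $p$ has finite one-sided limits, and $p(c-)\le p(c+)$.
\end{theorem}

The stable half of the criterion is the following.

\begin{theorem}\label{T2}
Let $c\in(0,\sqrt2)\setminus\Sigma$ and $p'(c)<0$. Then $\G_c$ is orbitally stable.
\end{theorem}

It applies beyond the reach of global minimization, as the diagram in \cite{JR} predicts.

\begin{corollary}\label{C1}
There is a nonempty open interval of speeds on which $p'<0$ and every ground state satisfies $E>\sqrt2P$. For these speeds $\G_c$ is orbitally stable, although its elements do not minimize the energy at fixed momentum.
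\end{corollary}

We next state the unstable half. It holds even when distances are measured in $L^6$, a norm which $\dist$ controls by the Sobolev inequality.

\begin{theorem}\label{T3}
Let $c\in(0,\sqrt2)\setminus\Sigma$ and $p'(c)>0$. Then every $u\in\G_c$ is orbitally unstable. More precisely, there are $\phi\in C_c^\infty(\R^3)$ and $\omega,C>0$ such that, for all small $\tau>0$, the solution with $\psi(0)=u+\tau\phi$ satisfies
\begin{equation}\label{escape}
\inf_{z\in\R^3}\|\psi(T,\cdot+z)-u\|_{6}\ge\omega\qquad\text{for some } T\in(0,C\tau^{-2}].
\end{equation}
\end{theorem}

This case also occurs.

\begin{corollary}\label{C2}
There is $c_*<\sqrt2$ such that $p'>0$ on $(c_*,\sqrt2)\setminus\Sigma$, and $p$ is strictly increasing on that set. The conclusion of Theorem \ref{T3} holds for every $c\in(c_*,\sqrt2)$, including $c\in\Sigma$.
\end{corollary}

The proof of Theorem \ref{T3} adapts the approach of Ria\~no and Roudenko \cite{RR} to the fractional KdV equation, whose solitary waves also decay only algebraically. They pair the modulated remainder with a truncated profile built from the scaling generator, relying on the decay of the derivatives of the ground state. For suitable data of lower action, the resulting functional is bounded while its derivative stays away from zero. Functionals of this kind go back to \cite{GSS,BSS}.

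The bound on the derivative in \cite{RR} uses coercivity of the linearized operator, which is not available here. We replace it by the variational characterization of ground states, an idea due in other settings to Gon\c calves Ribeiro \cite{GR} and Ohta \cite{Oh}. The proof of Theorem \ref{T2} follows the convexity argument of Shatah \cite{Sh}. For Theorem \ref{T1} we prove that ground states are compact when the speed varies. We then combine an analytic Lyapunov--Schmidt reduction, as in \cite{BT}, with cell decomposition.

\begin{remark}
We do not prove that ground states are unique. Theorem \ref{T2} therefore concerns the set $\G_c$, as in \cite{CM2}, while Theorem \ref{T3} concerns each orbit. If $\G_c$ consists of finitely many orbits, Theorem \ref{T2} gives the stability of each. Like the conjecture, our theorems say nothing on intervals where $p'\equiv0$, if any exist. We also do not prove that $p$ has a single minimum.
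\end{remark}

The paper is organized as follows. Section \ref{S2} contains the compactness properties of ground states and the proof of Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{C1} are proved in Section \ref{S3}. In Section \ref{S4} we set up the modulation theory and the virial-type functional, which we use in Section \ref{S5} to prove Theorem \ref{T3} and Corollary \ref{C2}. The Appendix contains the proof of Lemma \ref{chart}.

\smallskip
{\bf Notation.} We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$, $\langle f,g\rangle=\re\int f\bar g$, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The space $\dot H^1$ consists of the $f\in L^6$ with $\nabla f\in L^2$. A function is called \emph{even} if it is even in $x_2$ and in $x_3$. On test functions we have $P_j'(\psi)=-i\partial_j\psi$ and $S_c'(\psi)=-\Delta\psi+ic\partial_1\psi-(1-|\psi|^2)\psi$.

\section{Preliminaries on the ground states}\label{S2}

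Set
\[
A=\frac12\int|\nabla_\perp\psi|^2,\qquad K=\frac12\int|\partial_1\psi|^2,\qquad V=\frac14\int(1-|\psi|^2)^2,
\]
and let $D=K+V$ and $B_c=D-cP$. Thus $S_c=A+B_c$. Since $\psi-1\in L^6$, both $A$ and $K$ are positive on $\E\setminus\{1\}$. We use the following known results.

\begin{proposition}\label{known}
Let $0<c<\sqrt2$.
\begin{itemize}
\item[(a)] \textup{(\cite{M}; see also \cite[Section 1]{CM1}.)} Every solution of \eqref{TW} in $\E$ satisfies $B_c=0$ and $K=A+V$. Moreover,
\begin{equation}\label{min}
d(c)=\min\{A(\psi):\ \psi\in\E\setminus\{1\},\ B_c(\psi)=0\}>0 .
\end{equation}
For each minimizer $U$ there is $\sigma>0$ such that $U(x_1,x_\perp/\sigma)\in\G_c$. Each ground state is axially symmetric about the $x_1$-axis after a translation.
\item[(b)] \textup{(\cite{Gr}.)} Every solution of \eqref{TW} in $\E$ is smooth, with $|u-1|\lesssim\langle x\rangle^{-2}$ and $|\nabla u|\lesssim\langle x\rangle^{-3}$.
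\item[(c)] \textup{(\cite[Theorem 6]{CM1}.)} As $c\to\sqrt2$, the ratio $d(c)/\sqrt{2-c^2}$ has a finite positive limit, and $\||u|-1\|_\infty+\|\partial_1u\|_\infty\to0$ uniformly over $u\in\G_c$.
\end{itemize}
\end{proposition}

The uniform convergence in (c) follows from the $W^{1,r}$ convergence, $r>3$, of the rescaled modulus and of the $x_1$-derivatives of the rescaled modulus and phase, proved in \cite{CM1}. Each $\partial_ju$ solves a linear elliptic system whose coefficients are bounded with all their derivatives. Hence (b) and interior estimates give
\begin{equation}\label{decay}
|\partial^\beta u(x)|\le C_\beta\langle x\rangle^{-3},\qquad|\beta|\ge1 .
\end{equation}

For $\psi_{\lambda,\sigma}(x)=\psi(x_1/\lambda,x_\perp/\sigma)$ we have $P(\psi_{\lambda,\sigma})=\sigma^2P(\psi)$ and
\begin{equation}\label{scal}
A(\psi_{\lambda,\sigma})=\lambda A(\psi),\qquad B_c(\psi_{\lambda,\sigma})=\sigma^2\big(\lambda^{-1}K+\lambda V-cP\big)(\psi).
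\end{equation}
If $B_c(\psi)<0$, then $B_c(\psi_{\lambda,1})=0$ for some $\lambda<1$. Therefore,
\begin{equation}\label{neg}
B_c(\psi)<0\quad\Longrightarrow\quad A(\psi)>d(c).
\end{equation}

\subsection{A chart of the energy space}
We use a variant of the coordinates of \cite{LWZ}. Let $X=H^1(\R^3;\R)\times\dot H^1(\R^3;\R)$, with inner product $(\cdot,\cdot)$. Define $q(f,g)=\frac12(1-\Delta)^{-1}(fg)$, $q(f)=q(f,f)$, and
\[
\Gamma(w)=1+w_1-q(w_2)+iw_2,\qquad w=(w_1,w_2)\in X .
\]
The map $\Gamma$ commutes with translations and with reflections of $x_2$ and $x_3$. For a functional $F$ on $\E$ we write $\wt F=F\circ\Gamma$. We say that a bounded sequence $w_n$ in $X$ \emph{vanishes} if $w_n(\cdot+z_n)\rightharpoonup0$ for every sequence $z_n\in\R^3$.

\begin{lemma}\label{chart}
Let $0<c<\sqrt2$, $w\in X$, and $F\in\{A,K,V,P_1,P_2,P_3\}$.
\begin{itemize}
\item[(a)] $\Gamma:X\to\E$ is a homeomorphism. A set is bounded in $X$ if and only if its image has bounded energy. Each $\wt F$ is a continuous polynomial on $X$.
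\item[(b)] The map $\phi\mapsto\Gamma^{-1}(\Gamma(w)+\phi)$ is a continuous polynomial from $H^1(\R^3;\mathbb C)$ to $X$. Its derivative $\iota$ at $\phi=0$ maps $C_c^\infty$ onto a dense subspace of $X$.
\item[(c)] If $r_n\rightharpoonup0$ in $X$, then $\wt F(w+r_n)=\wt F(w)+\wt F(r_n)+o(1)$.
\item[(d)] If $w_n$ vanishes, then $\sqrt2\,|\wt P(w_n)|\le\wt D(w_n)+o(1)$.
\item[(e)] The Hessian of $\wt S_c$ at $w$ is a self-adjoint Fredholm operator on $X$.
\end{itemize}
\end{lemma}

The proof is given in the Appendix. By (b), $w$ is a critical point of $\wt S_c$ if and only if $\Gamma(w)$ solves \eqref{TW}.

\subsection{Compactness}
The next lemma is a version of the compactness theorem of \cite{M}. We give a proof by the splitting argument of Brezis and Lieb \cite{BL}, because we need to assume only an upper bound on $A$.

\begin{lemma}\label{comp}
Let $0<c<\sqrt2$. Suppose that $\psi_n\in\E$ satisfy $D(\psi_n)\to D_0\in(0,\infty)$, $B_c(\psi_n)\to0$ and $\limsup A(\psi_n)\le d(c)$. Then a subsequence of translates of $\psi_n$ converges in $\E$ to a minimizer of \eqref{min}.
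\end{lemma}

\begin{proof}
The sequence $w_n=\Gamma^{-1}\psi_n$ is bounded. By Lemma \ref{chart}(d), any vanishing sequence $r_n$ satisfies
\begin{equation}\label{van}
\wt B_c(r_n)\ge(1-c/\sqrt2)\wt D(r_n)+o(1).
\end{equation}
Hence $w_n$ does not vanish. After translating and passing to a subsequence, $w_n\rightharpoonup w\ne0$. With $r_n=w_n-w$, Lemma \ref{chart}(c) gives
\[
\wt A(w)+\wt A(r_n)\le d(c)+o(1),\qquad \wt B_c(w)+\wt B_c(r_n)=o(1).
\]
If $\wt B_c(w)>0$, then $\wt B_c(r_n)<0$ for large $n$, so $\wt A(r_n)>d(c)$ by \eqref{neg}. This is impossible because $\wt A(w)>0$. If $\wt B_c(w)<0$, then $\wt A(w)>d(c)$, which is also impossible. Thus $\wt B_c(w)=0$. It follows that $\wt A(w)=d(c)$, $\wt A(r_n)\to0$ and $\wt B_c(r_n)\to0$.

By Lemma \ref{chart}(c), any weak limit $r$ of translates of $r_n$ has $\wt A(r)=0$, so $r=0$. Thus $r_n$ vanishes, and \eqref{van} gives $\wt D(r_n)\to0$. Therefore $\Gamma(r_n)\to1$ in $\E$, and $r_n\to0$ in $X$.
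\end{proof}

\begin{proposition}\label{cont}
The function $d$ is continuous on $(0,\sqrt2)$, and $d(c)\to\infty$ as $c\to0$. For every $u\in\G_c$,
\begin{equation}\label{supp}
d(s)\le d(c)-P(u)(s-c)+O((s-c)^2)\qquad\text{as }s\to c.
\end{equation}
If $c_n\to c\in(0,\sqrt2)$ and $u_n\in\G_{c_n}$, then a subsequence of translates of $u_n$ converges in $\E$ to an element of $\G_c$.
\end{proposition}

\begin{proof}
For $u\in\G_c$, the function $(\lambda^{-1}K+\lambda V-sP)(u)$ vanishes at $(\lambda,s)=(1,c)$. Its $\lambda$-derivative there is $V-K=-d(c)$. It therefore has a smooth root $\lambda(s)$ with $\lambda(c)=1$ and $\lambda'(c)=-P(u)/d(c)$. By \eqref{min} and \eqref{scal}, $d(s)\le\lambda(s)d(c)$, which is \eqref{supp}.

Now let $u_n\in\G_{c_n}$. Write $u_n=(U_n)_{1,\sigma_n}$ with $D(U_n)=1$. Then
\[
A(U_n)=d(c_n),\qquad B_{c_n}(U_n)=0,\qquad P(U_n)=1/c_n .
\]
The momentum is bounded on sets of bounded energy, so $c_n\to0$ forces $d(c_n)\to\infty$.

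Suppose that $c_n\to c\in(0,\sqrt2)$. Then $B_c(U_n)\to0$, and $\limsup A(U_n)\le d(c)$ by \eqref{supp}. By Lemma \ref{comp}, we may assume that $U_n$ converges to a minimizer $U$ of \eqref{min}. In particular $d(c_n)\to d(c)$, which proves continuity.

Choose $\sigma>0$ with $U_{1,\sigma}\in\G_c$. The equations for $u_n$ and $U_{1,\sigma}$ read
\[
A'(U_n)+\sigma_n^2B_{c_n}'(U_n)=0,\qquad A'(U)+\sigma^2B_c'(U)=0 .
\]
Since $A'(U)=-\Delta_\perp U\neq0$, there is $g\in C_c^\infty$ with $\langle A'(U),g\rangle\ne0$. Then also $\langle B_c'(U),g\rangle\neq0$. Testing both equations against $g$ gives $\sigma_n\to\sigma$. Hence $u_n\to U_{1,\sigma}$ in $\E$.
\end{proof}

\subsection{Analytic branches}
We recall two facts about the o-minimal structure $\R_{\rm an}$; see \cite[Section 8]{DM1} and \cite{DM2}.
\begin{itemize}
\item Its definable sets include the semialgebraic sets and the graphs of functions analytic near a compact box, restricted to that box. They are closed under products, Boolean operations and projections. Derivatives of definable functions are definable.
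\item Every definable subset of $\R^n$ is a finite union of analytic cells. A cell in $\R$ is a point or an open interval. A bounded cell in $\R^{n+1}$ is either the graph of an analytic function on a cell in $\R^n$, or a band $\{g_1<x_{n+1}<g_2\}$ between two such graphs.
\end{itemize}
Suppose that a bounded cell projects onto an open interval $J$ of the first axis. Then each of its points lies on the graph of an analytic map defined on $J$, with the graph contained in the cell. This follows by induction on $n$: in a band, use $g_1+\vartheta(g_2-g_1)$ with $\vartheta$ constant.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $c_0\in(0,\sqrt2)$.

\emph{Step 1: reduction near one ground state.} Let $\Gamma(w^0)\in\G_{c_0}$. Let $N$ be the kernel of the Hessian of $\wt S_{c_0}$ at $w^0$, and let $\Pi$ be the orthogonal projection onto $N^\perp$. By Lemma \ref{chart}(e), $N$ is finite-dimensional and the Hessian is invertible on $N^\perp$.

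By the analytic implicit function theorem, there are a closed cube $Z\subset N$ and an open ball $\mathcal B\subset N^\perp$, both centered at $0$, such that
\[
\Pi\nabla\wt S_c(w^0+z+y)=0
\]
has a unique solution $y=y(c,z)\in\mathcal B$ for $z\in Z$ and $|c-c_0|\le\delta$. This solution is analytic near that box. We take $Z$ and $\mathcal B$ so small that $0\notin w^0+Z+\mathcal B$. Put
\[
W(c,z)=w^0+z+y(c,z),\qquad \mathcal O=w^0+\operatorname{int}Z+\mathcal B,
\]
\[
\mathcal Z=\{(c,z):\ (1-\Pi)\nabla\wt S_c(W(c,z))=0\}.
\]
The set $\mathcal Z$ and the function $f(c,z)=\wt S_c(W(c,z))$ are definable. Every point of $\mathcal Z$ gives a nonconstant solution of \eqref{TW}, so $f\ge d(c)$ on $\mathcal Z$. Every critical point of $\wt S_c$ in $\mathcal O$, with $|c-c_0|\le\delta$, arises in this way.

\emph{Step 2: finitely many reductions suffice.} By Proposition \ref{cont}, $\Gamma^{-1}\G_{c_0}$ is compact modulo translations. It is therefore covered by the translates of finitely many sets $\mathcal O_1,\dots,\mathcal O_k$ from Step 1. By the same proposition, after decreasing $\delta$ these translates cover $\Gamma^{-1}\G_c$ for every $c\in J_0=[c_0-\delta,c_0+\delta]$. Consequently,
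\[
d(c)=\min\{f_i(c,z):\ (c,z)\in\mathcal Z_i,\ 1\le i\le k\},\qquad c\in J_0 .
\]
So $d|_{J_0}$ is definable, and so are the sets
\[
G_i=\{(c,z)\in\mathcal Z_i:\ c\in J_0,\ f_i(c,z)=d(c)\}.
\]
Up to translation, the ground states with speed in $J_0$ are exactly the functions $\Gamma(W_i(c,z))$ with $(c,z)\in G_i$.

\emph{Step 3: cell decomposition.} Decompose each $G_i$ into analytic cells. Let $\Sigma_0$ be the finite set formed by the endpoints of $J_0$ and the boundary points of the projections of the cells onto the $c$-axis. Let $I$ be a component of $J_0\setminus\Sigma_0$. The projection of a cell either misses $I$ or contains it. Hence each ground state with speed in $I$ lies on a translate of an analytic curve $w(s)=W_i(s,z(s))$, $s\in I$, of ground states. This proves (a).

Along such a curve $d(s)=\wt S_s(w(s))$ and $\nabla\wt S_s(w(s))=0$. Thus $d$ is analytic and $d'(s)=-\wt P(w(s))$, which is (b). The function $d''$ is definable on $J_0\setminus\Sigma_0$. Its zero set is therefore a finite union of points and intervals. Adding the boundary of this set to $\Sigma_0$ gives (c).

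Cover $(0,\sqrt2)$ by a locally finite family of intervals $J_0$, and let $\Sigma$ be the union of the corresponding sets $\Sigma_0$. At $c\in\Sigma$, the function $p$ is monotone on each side. By Proposition \ref{cont}, the limits $p(c\pm)$ are momenta of elements of $\G_c$. The one-sided derivatives of $d$ at $c$ are then $-p(c\pm)$, and \eqref{supp} gives $p(c-)\le P(u)\le p(c+)$ for every $u\in\G_c$.
\end{proof}

\section{Orbital stability}\label{S3}

For $\psi\in\E$ with $P(\psi)>0$, let $\gamma(\psi)=D(\psi)/P(\psi)$, so that $B_{\gamma(\psi)}(\psi)=0$. Ground states satisfy $cP=D>0$, hence $\gamma=c$ on $\G_c$. By \eqref{min},
\begin{equation}\label{key}
E(\psi)\ge d(\gamma(\psi))+\gamma(\psi)P(\psi)\qquad\text{whenever }\gamma(\psi)<\sqrt2 .
\end{equation}

\begin{lemma}\label{locmin}
Let $I$ be a component of $(0,\sqrt2)\setminus\Sigma$ on which $p'\le0$. Then every $u\in\G_c$, $c\in I$, is a local minimizer of $E$ on $\{P=p(c)\}$.
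\end{lemma}

\begin{proof}
The function $d$ is convex on $I$. If $\psi$ is close to $u$ and $P(\psi)=p(c)$, then $\gamma(\psi)\in I$. So \eqref{key} gives $E(\psi)\ge d(c)+cp(c)=E(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\psi_n$ be solutions with $\dist(\psi_n(0),\G_c)\to0$, and let $t_n\in\R$. It suffices to show that $\dist(\psi_n(t_n),\G_c)\to0$ along a subsequence. Write $E_n$ and $P_n$ for the conserved energy and momentum of $\psi_n$. Since $\G_c$ is compact modulo translations,
\[
E_n\to d(c)+cp(c),\qquad P_n\to p(c)>0,\qquad\gamma(\psi_n(0))\to c .
\]
As $d''(c)>0$, the function $s\mapsto d(s)+sp(c)$ has a strict local minimum at $c$. Hence, for each small $\delta>0$ and all large $n$,
\[
d(c\pm\delta)+(c\pm\delta)P_n>E_n .
\]
By \eqref{key}, the continuous function $t\mapsto\gamma(\psi_n(t))$ never takes the values $c\pm\delta$. Therefore $\gamma(\psi_n(t_n))\to c$, which gives
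\[
D(\psi_n(t_n))\to cp(c),\qquad B_c(\psi_n(t_n))\to0,\qquad A(\psi_n(t_n))\to d(c).
\]
By Lemma \ref{comp}, a subsequence of translates of $\psi_n(t_n)$ converges to a minimizer $U$ of \eqref{min}, and $P(U)=p(c)$. For some $\sigma>0$ we have $U_{1,\sigma}\in\G_c$. Theorem \ref{T1}(b) then gives $\sigma^2P(U)=p(c)$. Thus $\sigma=1$ and $U\in\G_c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The function $d(c)/(\sqrt2-c)$ is continuous and tends to infinity at both ends of $(0,\sqrt2)$, by Propositions \ref{known}(c) and \ref{cont}. Let $p_0$ be its minimum, and let $c_0$ be the largest point where it is attained. Then
\[
\Lambda(c)=d(c)-p_0(\sqrt2-c)
\]
is nonnegative, vanishes at $c_0$, and is positive for $c>c_0$. By \eqref{supp}, every element of $\G_{c_0}$ has momentum $p_0$. Hence $p(c_0+)=p_0$ by Proposition \ref{cont}.

Choose $c_1>c_0$ with $(c_0,c_1)\cap\Sigma=\emptyset$. On this interval $\Lambda''=-p'$ is positive, negative, or identically zero. Since $\Lambda(c_0)=\Lambda'(c_0+)=0$ and $\Lambda>0$, it must be positive. Thus $p'<0$ and $p<p_0$ on $(c_0,c_1)$. The ground states with these speeds satisfy
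\[
E=d(c)+cp(c)>p_0(\sqrt2-c)+cp(c)>\sqrt2\,p(c).
\]
The infimum of the energy at momentum $p>0$ is at most $\sqrt2\,p$ by \cite{CM2}, so they are not minimizers. Stability follows from Theorem \ref{T2}.
\end{proof}

\section{Instability: Preliminaries}\label{S4}

Fix $c\in(0,\sqrt2)$ and $u=\Gamma(w)\in\G_c$. By Proposition \ref{known}(a), we may assume that $u$ is even. Let $L$ be the Hessian of $\wt S_c$ at $w$. We call $h\in X$ \emph{admissible} if
\begin{equation}\label{adm}
h\text{ is even},\qquad(\nabla\wt P(w),h)=0,\qquad(Lh,h)<0 .
\end{equation}
Throughout this section we assume that an admissible $h$ exists. We first replace it by a compactly supported direction.

\begin{lemma}[Truncation]\label{trunc}
There is $\phi\in C_c^\infty(\R^3;\mathbb C)$ such that
\begin{gather}
\langle i\partial_ju,\phi\rangle=0,\qquad j=1,2,3,\label{phi1}\\
\mathcal Q:=\frac{d^2}{d\lambda^2}S_c(u+\lambda\phi)\Big|_{\lambda=0}<0,\qquad\langle B_c'(u),\phi\rangle>0 .\label{phi2}
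\end{gather}
\end{lemma}

\begin{proof}
For $j=2,3$, the functional $P_j$ changes sign under the reflection of $x_j$. Hence $h$ lies in
\[
X_0=\{k\in X:\ (\nabla\wt P_j(w),k)=0,\ j=1,2,3\}.
\]
A dense subspace intersects a closed subspace of finite codimension in a dense subset of the latter. By Lemma \ref{chart}(b), there is $\phi\in C_c^\infty$ with $\iota\phi\in X_0$ and $(L\iota\phi,\iota\phi)<0$. The first property is \eqref{phi1}. Since $w$ is a critical point, the second says that $\mathcal Q<0$.

Suppose that $\langle B_c'(u),\phi\rangle=0$. As $B_c'(u)=\Delta_\perp u\ne0$, there is $g\in C_c^\infty$ with $\langle B_c'(u),g\rangle\ne0$. The implicit function theorem gives $\mu(\lambda)=O(\lambda^2)$ with $B_c(u+\lambda\phi+\mu(\lambda)g)=0$. The action of this function is $d(c)+\frac12\mathcal Q\lambda^2+O(\lambda^3)$. For small $\lambda\neq0$ this contradicts \eqref{min}. So $\langle B_c'(u),\phi\rangle\neq0$, and we replace $\phi$ by $-\phi$ if necessary.
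\end{proof}

\subsection{Decomposition of $\psi$ and modulation theory}
Define the tube
\[
U_\omega=\Big\{\psi\in\E:\ \inf_{z\in\R^3}\|\psi(\cdot+z)-u\|_6<\omega\Big\}.
\]
The functions $\partial_ju$ are linearly independent over $\R$, because $u-1\in L^6\setminus\{0\}$. Fix $\zeta_1,\zeta_2,\zeta_3\in C_c^\infty$ with $\langle\partial_ju,\zeta_k\rangle=\delta_{jk}$.

\begin{lemma}[Modulation]\label{mod}
There are $\omega_0,C_0>0$ with the following property. Let $\omega\le\omega_0$, and let $\psi$ solve \eqref{GP} with $\psi(t)\in U_\omega$ on $[0,T]$. Then there is $z\in C^1([0,T];\R^3)$ such that $v(t)=\psi(t,\cdot+z(t))$ satisfies
\begin{equation}\label{orth}
\langle v(t)-u,\zeta_k\rangle=0\quad(k=1,2,3),\qquad\|v(t)-u\|_6\le C_0\omega .
\end{equation}
\end{lemma}

\begin{proof}
The map $(f,z)\mapsto(\langle f(\cdot+z)-u,\zeta_k\rangle)_k$ is $C^1$ on $(1+L^6)\times\R^3$. It vanishes at $(u,0)$, where its $z$-derivative is the identity. So for $f$ near $u$ it has a unique small zero $z(f)$, and $|z(f)|\lesssim\|f-u\|_6$.

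The norm $\|u(\cdot+y)-u\|_6$ is small only when $|y|$ is small. Thus, for $f\in U_\omega$, any two points $y$ with $\|f(\cdot+y)-u\|_6<\omega$ are close to each other. By uniqueness, $y+z(f(\cdot+y))$ does not depend on the choice of $y$. This defines a continuous map on $U_\omega$, whose value at $\psi(t)$ we call $z(t)$. The bound in \eqref{orth} follows from $\nabla u\in L^6$.

Finally, \eqref{GP} shows that $(t,z)\mapsto\langle\psi(t),\zeta_k(\cdot-z)\rangle$ is $C^1$. Hence $z(t)$ is $C^1$ by the implicit function theorem.
\end{proof}

With $b(t)=z'(t)-ce_1$, the function $v$ satisfies, in the sense of distributions,
\begin{equation}\label{veq}
\partial_tv=-iS_c'(v)+b\cdot\nabla v .
\end{equation}

\subsection{Virial-type estimates}
We introduce the functional
\[
\mathcal J(t)=\langle i(v(t)-u),\phi\rangle .
\]
By \eqref{orth} and H\"older's inequality,
\begin{equation}\label{Jbound}
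|\mathcal J(t)|\le C_0\,\omega\,\|\phi\|_{6/5}.
\end{equation}
For $v\in\E$ close to $u$ in $L^6$, the matrix $M_{jk}(v)=\langle\partial_jv,\zeta_k\rangle$ is close to the identity. Define $a(v)\in\R^3$ and $\phi_v\in C_c^\infty$ by
\[
\sum_kM_{jk}(v)a_k(v)=\langle i\partial_jv,\phi\rangle,\qquad\phi_v=\phi-\sum_ka_k(v)\,i\zeta_k .
\]
Integration by parts and \eqref{phi1} give $|a(v)|\lesssim\|v-u\|_6$.

\begin{lemma}\label{Jder}
In the setting of Lemma \ref{mod}, with $\omega$ small, $\mathcal J'(t)=\langle S_c'(v),\phi_v\rangle$.
\end{lemma}

\begin{proof}
By \eqref{veq},
\[
\mathcal J'=\langle S_c'(v),\phi\rangle+\sum_jb_j\langle i\partial_jv,\phi\rangle=\langle S_c'(v),\phi\rangle+\sum_ka_k\sum_jb_jM_{jk}.
\]
Differentiating the orthogonality conditions in \eqref{orth} gives $\sum_jb_jM_{jk}=-\langle S_c'(v),i\zeta_k\rangle$. Substituting this proves the lemma.
\end{proof}

The next estimate takes the place of coercivity.

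\begin{lemma}\label{Jlow}
There are $\omega_1,\lambda_0>0$ such that, if $v\in\E$ satisfies $\|v-u\|_6\le\omega_1$, $B_c(v)>0$ and $S_c(v)<d(c)$, then
\[
\langle S_c'(v),\phi_v\rangle\le-\frac{d(c)-S_c(v)}{\lambda_0}.
\]
\end{lemma}

\begin{proof}
Consider the polynomials in $\lambda$, of degree at most four,
\[
\alpha_v(\lambda)=S_c(v+\lambda\phi_v)-S_c(v),\qquad\beta_v(\lambda)=B_c(v+\lambda\phi_v)-B_c(v).
\]
Moving the derivatives onto $\phi_v$, we see that their coefficients are integrals, over a fixed compact set, of polynomials of degree at most three in $(v,\bar v)$. These coefficients therefore tend to those of $\alpha_u$ and $\beta_u$ as $\|v-u\|_6\to0$.

By \eqref{phi2}, we can choose $\lambda_0,\kappa>0$ and then $\omega_1>0$ so that, for $\|v-u\|_6\le\omega_1$,
\[
\beta_v(-\lambda_0)<-\kappa,\qquad\text{and}\qquad\alpha_v''(\lambda)<0,\quad v+\lambda\phi_v\not\equiv1\quad\text{for }\lambda\in[-\lambda_0,0].
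\]
Next, $S_c(v)<d(c)=A(u)$ and the convexity of $A$ give
\[
0<B_c(v)<A(u)-A(v)\le\langle\Delta_\perp u,v-u\rangle\le\omega_1\|\Delta_\perp u\|_{6/5}.
\]
The last norm is finite by \eqref{decay}. After decreasing $\omega_1$, we have $B_c(v)<\kappa$. Hence $B_c(v+\lambda\phi_v)=0$ for some $\lambda\in(-\lambda_0,0)$. By \eqref{min} and the concavity of $\alpha_v$,
\[
d(c)-S_c(v)\le\alpha_v(\lambda)\le\lambda\,\alpha_v'(0)=\lambda\langle S_c'(v),\phi_v\rangle .
\]
Dividing by $\lambda<0$ and using $|\lambda|<\lambda_0$ completes the proof.
\end{proof}

\section{$L^6$-instability}\label{S5}

We keep the notation of Section \ref{S4}.

\begin{proposition}\label{crit}
Let $0<c<\sqrt2$ and let $u\in\G_c$ be even. If $u$ has an admissible direction, then the conclusion of Theorem \ref{T3} holds for $u$.
\end{proposition}

\begin{proof}
Take $\phi$ from Lemma \ref{trunc} and let $\psi(0)=u+\tau\phi$. For small $\tau>0$, \eqref{phi2} gives
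\[
d(c)-S_c(\psi(0))\ge\tfrac14|\mathcal Q|\tau^2,\qquad B_c(\psi(0))>0 .
\]
The action is conserved, and $\psi(t)\not\equiv1$ because the energy is conserved. By \eqref{min}, $B_c(\psi(t))$ cannot vanish, so it stays positive.

Fix $\omega\le\omega_0$, independent of $\tau$, so small that Lemma \ref{Jder} applies and $C_0\omega\le\omega_1$. Suppose that $\psi(t)\in U_\omega$ on $[0,T]$. Lemmas \ref{Jder} and \ref{Jlow} give
\[
\mathcal J'(t)\le-\frac{|\mathcal Q|\tau^2}{4\lambda_0}\qquad\text{on }[0,T].
\]
Comparing with \eqref{Jbound}, we find $T\le8\lambda_0C_0\omega\|\phi\|_{6/5}|\mathcal Q|^{-1}\tau^{-2}$. This proves \eqref{escape}. Since $u+\tau\phi\to u$ in $\E$ as $\tau\to0$, the wave $u$ is orbitally unstable.
\end{proof}

We obtain admissible directions from scaling generators. Let $s\mapsto\psi_s$ be a $C^1$ curve in $1+H^1$ with $\psi_0=u$. By Lemma \ref{chart}(b), the curve $\Gamma^{-1}\psi_s$ has a tangent $h\in X$ at $s=0$. Since $w$ is a critical point,
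\begin{equation}\label{second}
S_c(\psi_s)=d(c)+\tfrac12s^2(Lh,h)+o(s^2).
\end{equation}
For both curves used below, $\psi_s-1$, $\partial_s\psi_s$ and their gradients are $O(\langle x\rangle^{-2})$ uniformly for small $s$. This follows from Proposition \ref{known}(b) and \eqref{decay}. The required regularity then holds by dominated convergence.

\begin{proof}[Proof of Theorem \ref{T3}]
We may assume that $u$ is even. Take $\psi_s=u_{\lambda,\sigma}$ with $\lambda=1+s$ and $\sigma^2=1+ks$, where $k=2K(u)/A(u)$. Let $h_0$ be its tangent, which is even. By \eqref{scal},
\[
S_c(\psi_s)=(1+s)A+(1+ks)\Big(\frac K{1+s}+(1+s)V-cP\Big),
\]
with the functionals evaluated at $u$. Using $K+V=cP$ and $K-V=A$, we obtain from \eqref{second}
\[
(Lh_0,h_0)=2K-2kA=-2K<0 .
\]

Let $w(s)$ be the curve through $w$ given by Theorem \ref{T1}(a). Differentiating $\nabla\wt S_s(w(s))=0$ and $\wt P(w(s))=p(s)$ at $s=c$, we see that $h_1=w'(c)$ satisfies
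\[
Lh_1=\nabla\wt P(w),\qquad(\nabla\wt P(w),h_1)=p'(c).
\]
Both identities are preserved when $h_1$ is replaced by its even part, so we take $h_1$ even. Set $\mu=(\nabla\wt P(w),h_0)$ and $h=h_0-\mu h_1/p'(c)$. Then $h$ is even, $(\nabla\wt P(w),h)=0$, and
\[
(Lh,h)=(Lh_0,h_0)-\frac{\mu^2}{p'(c)}<0 .
\]
Thus $h$ is admissible, and Proposition \ref{crit} applies.
\end{proof}

It remains to determine the sign of $p'$ near the speed of sound. By Proposition \ref{known}(c), for $c$ close to $\sqrt2$ we can write $u\in\G_c$ as $u=\varrho e^{i\theta}$, with $\varrho>0$ and $\theta\to0$ at infinity. Put $\eta=1-\varrho^2$ and
\[
\nu=\|\eta\|_\infty+\|\nabla\theta\|_\infty+\|\Delta\theta\|_\infty .
\]

\begin{lemma}\label{small}
As $c\to\sqrt2$, we have $\nu\to0$ uniformly over $\G_c$. For $c$ close to $\sqrt2$,
\begin{equation}\label{perp}
\|\nabla_\perp\eta\|_2\le C\nu^{1/4}\|\nabla_\perp\theta\|_2 .
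\end{equation}
\end{lemma}

\begin{proof}
Since $|u|\le2$, interior estimates for \eqref{TW} bound $u$ in $C^3$ uniformly. As $\|\nabla_\perp u\|_2^2=2d(c)\to0$, it follows that $\|\nabla_\perp u\|_\infty\to0$. Together with Proposition \ref{known}(c), this gives $\|\nabla u\|_\infty\to0$. By interpolation $\|\nabla^2u\|_\infty\to0$, and hence $\nu\to0$.

For $j\in\{2,3\}$, let $g=g_1+ig_2=e^{-i\theta}\partial_ju$, so that $g_1=\partial_j\varrho$ and $g_2=\varrho\,\partial_j\theta$. Differentiating \eqref{TW} gives
\[
-\Delta g+ic\,\partial_1g+2g_1=F,
\]
where
\[
F=2i\nabla\theta\cdot\nabla g+\big(i\Delta\theta+c\partial_1\theta-|\nabla\theta|^2+\eta\big)g+2\eta g_1 .
\]
Pairing the equation with $g$ shows that $\|\nabla g\|_2\le C\|g\|_2$. Hence $\|F\|_2\le C\nu\|g\|_2$. With $F=F_1+iF_2$, the equation reads in Fourier variables
\[
(|\xi|^2+2)\hat g_1-ic\xi_1\hat g_2=\hat F_1,\qquad ic\xi_1\hat g_1+|\xi|^2\hat g_2=\hat F_2 .
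\]
The determinant is $|\xi|^4+2|\xi|^2-c^2\xi_1^2\ge|\xi|^4$. Let $0<\delta\le1$. For $|\xi|\ge\delta$, Cramer's rule gives $|\hat g_1|\le C\delta^{-3}(|\hat F_1|+|\hat F_2|)$. For $|\xi|\le\delta$, the first equation gives $|\hat g_1|\le|\hat F_1|+\delta|\hat g_2|$. Therefore
\[
\|g_1\|_2\le C(\delta+\delta^{-3}\nu)\|g\|_2 .
\]
Taking $\delta=\nu^{1/4}$ and absorbing $\|g_1\|_2$ on the left yields \eqref{perp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $c$ be close to $\sqrt2$ and let $u\in\G_c$ be even. We use the analogue of the $L^2$-preserving scaling of the KP-I equation (compare \cite{dBS}). Define $\psi_s=\sqrt{1-\eta_s}\,e^{i\theta_s}$, where
\[
\eta_s(x)=e^{5s}\eta(e^{2s}x_1,e^{4s}x_\perp),\qquad\theta_s(x)=e^{3s}\theta(e^{2s}x_1,e^{4s}x_\perp).
\]
The momentum $P(\psi_s)=-\frac12\int\eta_s\partial_1\theta_s$ does not depend on $s$. The energy $\mathsf e(s)=E(\psi_s)$ is
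\begin{align*}
\mathsf e(s)={}&\frac14\int\eta^2+\frac12\int(1-e^{5s}\eta)(\partial_1\theta)^2+\frac{e^{4s}}2\int(1-e^{5s}\eta)|\nabla_\perp\theta|^2\\
&+\frac{e^{4s}}8\int\frac{(\partial_1\eta)^2}{1-e^{5s}\eta}+\frac{e^{8s}}8\int\frac{|\nabla_\perp\eta|^2}{1-e^{5s}\eta}.
\end{align*}
By \eqref{second}, $\mathsf e'(0)=0$. The operator $\partial_s^2-5\partial_s$ annihilates the first two terms and multiplies $e^{ks}$ by $k(k-5)$. Hence
\begin{align*}
\mathsf e''(0)={}&-(2+O(\nu))\|\nabla_\perp\theta\|_2^2-\big(\tfrac12+O(\nu)\big)\|\partial_1\eta\|_2^2\\
&+(3+O(\nu))\|\nabla_\perp\eta\|_2^2 .
\end{align*}
By \eqref{perp} and $A(u)>0$, we have $\nabla_\perp\theta\ne0$. Lemma \ref{small} now gives $c_*<\sqrt2$ such that $\mathsf e''(0)<0$ whenever $c>c_*$.

For such $c$ the tangent to $\psi_s$ is admissible, so Proposition \ref{crit} applies. Moreover, $u$ is not a local minimizer of $E$ at fixed momentum. By Lemma \ref{locmin} and Theorem \ref{T1}(c), $p'(c)>0$ if $c\notin\Sigma$. Since $p$ can only jump upward at points of $\Sigma$, it is strictly increasing on $(c_*,\sqrt2)\setminus\Sigma$.
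\end{proof}

\appendix
\section{Proof of Lemma \ref{chart}}

Let $|f|_*=\sup_z\|f\|_{L^3(B(z,1))}\lesssim\|\nabla f\|_2$. The H\"older and Sobolev inequalities on unit cubes give $\|fg\|_2\lesssim|f|_*\|g\|_{H^1}$. By duality, $\|f\nabla g\|_{H^{-1}}\lesssim|f|_*\|\nabla g\|_2$. Therefore,
\begin{equation}\label{qest}
\begin{gathered}
\|q(f,g)\|_3\lesssim\|\nabla f\|_2\|\nabla g\|_2,\\
\|\nabla q(f,g)\|_{H^1}\lesssim|f|_*\|\nabla g\|_2+|g|_*\|\nabla f\|_2 .
\end{gathered}
\end{equation}
Since $\|q\|_4^2\lesssim\|q\|_3\|\nabla q\|_2$, the bilinear map $q$ is bounded from $\dot H^1\times\dot H^1$ to $Y=\{f\in L^4:\nabla f\in H^1\}$.

\smallskip
(a) The maps
\[
R(w)=w_1-q(w_2)\in L^4\cap\dot H^1,\qquad m(w)=w_1-\Delta q(w_2)\in L^2
\]
are continuous polynomials. For $\psi=\Gamma(w)$ we have $\re\psi-1=R$ and $R+\frac12w_2^2=m$. Hence
\begin{equation}\label{form}
\tfrac12(|\psi|^2-1)=m+\tfrac12R^2,\qquad\wt V=\|m+\tfrac12R^2\|_2^2,\qquad\wt P_j=\int m\,\partial_jw_2 .
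\end{equation}
So $\Gamma$ maps $X$ continuously into $\E$, and the functionals $\wt F$ are continuous polynomials.

Conversely, let $\psi\in\E$. Put $R=\re\psi-1$ and $w_2=\im\psi$, both in $\dot H^1$, and let $\eta=1-|\psi|^2$. Then
\[
R=-\tfrac12(\eta+R^2+w_2^2)\in(L^2+L^3)\cap L^6\subset L^4 .
\]
It follows that $w_1:=R+q(w_2)=-\frac12\eta-\frac12R^2+\Delta q(w_2)$ belongs to $L^2$, and $\nabla w_1\in L^2$. This defines $\Gamma^{-1}$. Each step is continuous and bounded on bounded sets.

\smallskip
(b) For $\phi=\phi_1+i\phi_2\in H^1$,
\[
\Gamma^{-1}(\Gamma(w)+\phi)=w+\iota\phi+(q(\phi_2),0),\qquad\iota\phi=(\phi_1+2q(w_2,\phi_2),\phi_2).
\]
Here $w_2\phi_2$ and $\phi_2^2$ lie in $L^2$, so the terms involving $q$ lie in $H^2$, with continuous dependence on $\phi$. To approximate $h\in X$, first choose $\phi_2\in C_c^\infty$ close to $h_2$ in $\dot H^1$. Then choose $\phi_1\in C_c^\infty$ close to $h_1-2q(w_2,\phi_2)$ in $H^1$.

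\smallskip
(c) Let $r_n\rightharpoonup0$. We claim that $q(g,r_{n,2})\to0$ in $Y$ for every $g\in\dot H^1$. For $g\in C_c^\infty$ this holds because $g\,r_{n,2}\to0$ in $L^2$ by Rellich's theorem. The general case follows by density.

Also $r_{n,2}^2\rightharpoonup0$ in $L^3$, so $q(r_{n,2})\rightharpoonup0$ in $Y$. Thus $R(r_n)$ is bounded in $L^4\cap\dot H^1$ and tends to zero in $L^4_{\rm loc}$. This gives $R(w)R(r_n)\to0$ in $L^2$. Consequently, each of the $L^2$-valued maps $\Phi\in\{\nabla R,\ \nabla w_2,\ m,\ R^2\}$ satisfies
\[
\Phi(w+r_n)-\Phi(w)-\Phi(r_n)\to0,\qquad\Phi(r_n)\rightharpoonup0\qquad\text{in }L^2 .
\]
By \eqref{form}, each $\wt F$ is a bounded quadratic form in these maps, and (c) follows.

\smallskip
(d) If $w_n$ vanishes, Rellich's theorem gives $\sup_z\|w_n\|_{L^4(B(z,1))}\to0$. Then $q(w_{n,2})\to0$ in $Y$ by \eqref{qest}. Moreover,
\[
\|w_{n,1}\|_4^4\lesssim\sup_z\|w_{n,1}\|_{L^4(B(z,1))}^2\,\|w_{n,1}\|_{H^1}^2\to0 .
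\]
By \eqref{form},
\[
\wt D(w_n)=\|w_{n,1}\|_2^2+\tfrac12\|\partial_1w_n\|_2^2+o(1),\qquad\wt P(w_n)=\int w_{n,1}\partial_1w_{n,2}+o(1).
\]
The claim follows from $\sqrt2|ab|\le a^2+\frac12b^2$.

\smallskip
(e) Denote the Hessian at $w$ by $L_w$. Then
\[
(L_0h,h)=\int|\nabla h|^2+2h_1^2-2c\,h_1\partial_1h_2\ge\Big(1-\frac c{\sqrt2}\Big)\int\big(|\nabla h|^2+2h_1^2\big),
\]
so $L_0$ is invertible. Let $r_n\rightharpoonup0$. The polynomials
\[
t\mapsto\wt S_c(w+tr_n)-\wt S_c(w)-\wt S_c(tr_n)
\]
have bounded degree and tend to zero pointwise, by (c). Their coefficients therefore tend to zero. The coefficient of $t^2$ is $\frac12(Tr_n,r_n)$, where $T=L_w-L_0$. By polarization, $(Tr_n,r_n')\to0$ for any two weakly null sequences. Taking $r_n'=Tr_n$ shows that $T$ is compact. Hence $L_w$ is Fredholm. \qed

\end{document}
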